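\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.78]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{NN}[thm]{}
\numberwithin{equation}{section}

\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Rb}{\overline{R}}

\title{A short proof of the lifting theorem\\ for KK-elements and rotation maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a unital AH-algebra and let $A$ be an infinite dimensional unital
simple C*-algebra with tracial rank zero. Lin and Niu proved that every
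compatible pair of a positive $KK$-class and a faithful tracial map comes from a
unital monomorphism $C\to A$, and that all rotation maps occur. This determines
the asymptotic unitary equivalence classes of unital monomorphisms. We give a
short proof. The almost commuting unitaries that it requires are obtained
directly from one extension of C*-algebras, without any classification theorem,
and one infinite product of them prescribes the $KK$-class and the rotation map
together.
\end{abstract}

\section{Introduction}

Let $C$ be a unital AH-algebra and let $A$ be a unital simple C*-algebra with
tracial rank zero. Lin showed that, for separable $A$, unital monomorphisms
$C\to A$ are determined up to asymptotic unitary equivalence by their
$KK$-classes, their action on traces and a rotation map \cite{L5}. Winter's
approach to the classification of $\mathcal Z$-stable C*-algebras \cite{W} also
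needs the range of this invariant. There are two questions. Lin had realized the
admissible classes in the quotient $KL(C,A)$ \cite{L4}; can they be realized in
$KK(C,A)$? And which rotation maps occur?

Lin and Niu \cite{LN} answered both. The notation below is recalled in
Section~\ref{pre}.

\begin{thm}[Lin--Niu]\label{main}
Let $C$ be a unital AH-algebra and let $A$ be an infinite dimensional unital
simple C*-algebra with tracial rank zero.
\begin{enumerate}
\item For every $(\kappa,\lambda)\in KKT(C,A)^{++}$ there is a unital
monomorphism $\phi:C\to A$ with $[\phi]=\kappa$ in $KK(C,A)$ and
$\phi_T=\lambda$.
\item Let $\phi:C\to A$ be a unital monomorphism and let
$\gamma\in\Hom(K_1(C),\Aff(T(A)))$. There are a unital monomorphism $\psi$,
approximately unitarily equivalent to $\phi$ and with $[\psi]=[\phi]$ in
$KK(C,A)$, and a splitting $\theta:K_1(C)\to K_1(M_{\phi,\psi})$ such that
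$R_{\phi,\psi}\circ\theta=\gamma$.
\item If $A$ is separable, the asymptotic unitary equivalence classes of unital
monomorphisms inducing a given $(\kappa,\lambda)\in KKT(C,A)^{++}$ are in
bijection with $\Hom(K_1(C),\Aff(T(A)))/\mathcal R_0$.
\end{enumerate}
\end{thm}

Infinite dimensionality is implicit in \cite{LN}; part (1) fails for $C=C[0,1]$
and $A=\mathbb C$.

The strategy goes back to Kishimoto and Kumjian \cite{KK}, who treated
automorphisms of simple A$\mathbb T$-algebras of real rank zero, and we keep it.
One conjugates $\phi$ by an infinite product of unitaries that almost commute
with its range and have prescribed Bott maps. The difficulty is to find these
unitaries and to compute the invariant of the limit. In \cite{LN} they come from
\cite[Lemma 7.5]{L5}, which depends on the classification theory for tracial
rank zero. Bott elements are then compared with classes of loops by means of
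homotopy lemmas, Exel's trace formula and a further approximation argument.
Later extensions, such as \cite[Section 24]{GLN}, construct the unitaries from
existence and uniqueness theorems for almost multiplicative maps. For
$\mathcal Z$-stable targets there is also the machinery of the trace-kernel
extension \cite{CGSTW}; see \cite{X} for a recent equivariant use of it.

None of these tools is needed for the passage from $KL$ to $KK$ given here. We
define the Bott map as the class of a loop, so that there is nothing to compare,
and we prove the existence of the unitaries in three steps. A single extension
yields a unitary that almost commutes with a finite dimensional representation
$\pi$. Its coefficient algebra $E$ is chosen to be universal for all Bott maps
of small trace. Finally, $\pi$ occurs approximately in a corner of $\phi$, and
the unitary is moved into this corner. Because $E$ is chosen before $\pi$, the
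size of the corner does not depend on the Bott map.

These steps have precedents. Obtaining almost commuting elements from an
extension is the idea of Connes and Higson \cite{CH}. The form used here is
close to the controlled $KK$-theory of Willett and Yu \cite{WY} and its finite
dimensional version in \cite{Wi}. Uniform bounds from the $K$-theory of products
appear in work of Gong and Lin \cite{GL}, and splitting off point evaluations is
a standard device in Lin's work. Our contribution is to combine them into a
direct proof. As in \cite{LN}, Lin's two theorems are quoted: the $KL$-theorem
supplies the initial map in (1), and the uniqueness theorem is used in (3).
Neither is used in the construction (Theorem~\ref{realize}) or in (2).

Section~\ref{pre} fixes notation. Section~\ref{kk} contains the construction and
the proof of (1), and Section~\ref{rot} proves (2) and (3). In Section~\ref{cla}
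we recover the applications in \cite{LN} to automorphisms and to classification.

\section{Preliminaries and notation}\label{pre}

\begin{NN}\label{A}
Through Section~\ref{rot}, $A$ is as in Theorem~\ref{main}. A tracial state
$\tau\in T(A)$ is extended to matrices as $\tau\otimes\mathrm{Tr}$, and
$\rho:K_0(A)\to\Aff(T(A))$ is the pairing. We use the following standard
properties (see \cite[Chapter 3]{L2} and \cite[Section 6.9]{B1}).
\begin{itemize}
\item[(A1)] $A$ has real rank zero and stable rank one.
\item[(A2)] If $p,q$ are projections over $A$ and $\tau(p)<\tau(q)$ for all
$\tau\in T(A)$, then $p\precsim q$.
\item[(A3)] $\rho(K_0(A))$ is dense in $\Aff(T(A))$.
\end{itemize}
By (A1), projections over $A$ satisfy cancellation, and
$U(A')/U_0(A')\cong K_1(A)$ for every nonzero corner $A'$ of a matrix algebra
over $A$. Moreover, unitaries with finite spectrum are dense in $U_0(A')$
\cite{L1}. So each element of $U_0(A')$ is $e^{ih}e^{ih'}$ with $h,h'$
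self-adjoint of norm at most $\pi$. We write $\Ad\,u(x)=uxu^*$.
\end{NN}

\begin{NN}\label{AH}
A \emph{building block} is an algebra $D=pM_k(C(X))p$, where $X$ is a finite
simplicial complex, not necessarily connected, and $p$ is a projection. It is
nuclear, satisfies the Universal Coefficient Theorem (UCT) of \cite{RS}, and has
finitely generated $K$-theory. A unital AH-algebra is the closure of an
increasing union of unital subalgebras which are building blocks
\cite{B2,EGL}.

For each building block we fix decompositions of $K_0(D)$ and $K_1(D)$ as direct
sums of cyclic groups, with chosen generators. For a homomorphism
$h:K_1(D)\to\Aff(T(A))$, let $|h|$ be the maximum of $\|h(g)\|$ over the
generators $g$ of $K_1(D)$.
\end{NN}

\begin{NN}\label{test}
Let $SD$ denote the suspension and $D^+$ the unitization of $D$, with a new unit
adjoined even when $D$ is unital. Homomorphisms from $D$ to unital algebras are
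extended unitally to $D^+$, and then to matrices and suspensions. We identify
$K_1(SD)=K_0(D)$ and $K_0(SD)=K_1(D)$ by Bott periodicity; in particular $\rho$
is defined on $K_1(SA)$. Homomorphisms between graded groups
$K_*=K_0\oplus K_1$ preserve degree.

A \emph{test unitary} over $D$ is a unitary $z$ in $1+M_k(D)$ (odd case) or in
$1+M_k(SD)$ (even case). Every homogeneous element of $K_*(D)$ is the class
$[z]$ of a test unitary. We write formulas for the odd case. In the even case
they are applied pointwise in the suspension variable.
\end{NN}

\begin{NN}
For a unital homomorphism $\phi:C\to A$ put $\phi_T(\tau)=\tau\circ\phi$. The
set $KK(C,A)^{++}$ consists of the classes that map $K_0(C)_+\setminus\{0\}$
into $K_0(A)_+\setminus\{0\}$. The set $KKT(C,A)^{++}$ consists of the pairs
$(\kappa,\lambda)$ such that $\kappa\in KK(C,A)^{++}$, $\kappa[1_C]=[1_A]$, and
$\lambda$ is a continuous affine map from $T(A)$ to the faithful tracial states
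of $C$ with $\lambda(\tau)(p)=\rho(\kappa[p])(\tau)$ for all projections $p$
over $C$. Every unital monomorphism gives such a pair $([\phi],\phi_T)$.

Unital maps $\phi,\psi$ are \emph{asymptotically unitarily equivalent}, written
$\phi\sim\psi$, if $\Ad\,u_t\circ\phi\to\psi$ pointwise for a continuous path of
unitaries $(u_t)_{t\ge0}$. With a sequence in place of the path, they are
\emph{approximately unitarily equivalent}.
\end{NN}

\begin{NN}\label{torus}
The mapping torus of two monomorphisms $\phi,\psi:C\to A$ is
\[
M_{\phi,\psi}=\{f\in C([0,1],A): f(0)=\phi(c),\ f(1)=\psi(c)
\text{ for some }c\in C\}.
\]
The map $\ev:f\mapsto c$ makes it an extension of $C$ by $SA$. This is the
pullback along $(\phi,\psi)$ of the extension $C([0,1],A)$ of $A\oplus A$ by
$SA$, so it represents $[\psi]-[\phi]$ in $KK^1(C,SA)\cong KK(C,A)$ (we fix the
sign of this identification accordingly). If $\phi_*=\psi_*$, we get an exact
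sequence
\begin{equation}\label{seq}
0\longrightarrow K_*(SA)\longrightarrow K_*(M_{\phi,\psi})
\xrightarrow{\ \ev_*\ }K_*(C)\longrightarrow0 .
\end{equation}
The UCT identifies the kernel of $KK(C,A)\to\Hom(K_*(C),K_*(A))$ with
$\mathrm{Ext}(K_*(C),K_*(SA))$, and under this identification $[\psi]-[\phi]$ is
the class of \eqref{seq} \cite[Section 23.1]{B1}. The group $KL(C,A)$ is the
quotient of $KK(C,A)$ by the subgroup of pure extensions. An extension is pure
if every element of finite order in the quotient lifts to an element of the same
order.

If $\phi_T=\psi_T$, the \emph{rotation map}
$R_{\phi,\psi}:K_1(M_{\phi,\psi})\to\Aff(T(A))$ is the homomorphism given on
piecewise smooth invertible elements by
\[
R_{\phi,\psi}[f](\tau)=\frac1{2\pi i}\int_0^1\tau\bigl(f'(t)f(t)^{-1}\bigr)\,dt .
\]
It restricts to $\rho$ on $K_1(SA)$ \cite[Section 3]{L5}. Finally,
$\mathcal R_0=\{\rho\circ d: d\in\Hom(K_1(C),K_0(A))\}$.
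\end{NN}

Here are the two theorems of Lin, for $C$ and $A$ as in Theorem~\ref{main}.

\begin{thm}[{\cite[Theorem 5.2]{L4}}]\label{KL}
For every $(\kappa,\lambda)\in KKT(C,A)^{++}$ there is a unital monomorphism
$\phi:C\to A$ such that $\phi_T=\lambda$, and $[\phi]$ and $\kappa$ have the
same image in $KL(C,A)$.
\end{thm}

\begin{thm}[{\cite[Theorem 10.7]{L5}}]\label{uniq}
Let $A$ be separable. Unital monomorphisms $\phi,\psi:C\to A$ satisfy
$\phi\sim\psi$ if and only if $[\phi]=[\psi]$ in $KK(C,A)$, $\phi_T=\psi_T$, and
there is $\Theta\in KL(C,M_{\phi,\psi})$ with $[\ev]\circ\Theta=[\id_C]$ and
$R_{\phi,\psi}\circ\Theta_*=0$ on $K_1(C)$.
\end{thm}

\section{KK-lifting}\label{kk}

Put $B=M_2(A)$ and regard $A$ as its upper left corner. The extra room will
allow us to use only unitaries that are connected to $1$. All paths are norm
continuous.

\begin{defn}\label{bott}
Let $(c_t)_{t\in[0,1]}$ be a path of unitaries in $1+M_k(I)$, for a C*-algebra
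$I$, with $c_0=1$ and $\|c_1-1\|<1/2$. Following it by the line segment from
$c_1$ to $1$ gives a loop of invertible elements, and so a class
$\langle c\rangle\in K_1(SI)$. The linear homotopy shows that
\begin{equation}\label{close}
\langle c\rangle=\langle c'\rangle\quad\text{for two such paths with }
\sup_t\|c_t-c'_t\|<1/2 .
\end{equation}
Let $(U_t)_{t\in[0,1]}$ be a unitary path with $U_0=1$ in a unital algebra $I$,
and let $y$ be a unitary matrix over $I$ with $\|[U_1,y]\|<1/2$, where $U_t$
acts diagonally. Put
\[
c(U,y)_t=U_tyU_t^*y^*,\qquad \beta(U,y)=\langle c(U,y)\rangle\in K_1(SI).
\]
If $y$ is a loop based at $1$, the same formula gives a class in
$K_1(SSI)=K_0(SI)$.
\end{defn}

\begin{lem}\label{model}
Let $D$ be a building block, $E$ a separable unital C*-algebra and
$\xi:K_*(D)\to K_*(SE)$ a homomorphism. Let $Z$ be a finite set of test
unitaries over $D$, and let $0<\ep<1/2$. There are a unital representation
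$\pi:D^+\to M_N\subset M_N(E)$ and a unitary path $W$ in $M_N(E)$ with $W_0=1$
such that
\[
\|[W_1,\pi(z)]\|<\ep\quad\text{and}\quad\beta(W,\pi(z))=\xi[z]\qquad(z\in Z).
\]
\end{lem}

\begin{proof}
Put $I=\mathcal K\otimes E$. Take a separating sequence of irreducible
representations of $D^+$ in which each term occurs infinitely often. Let
$\Pi:D^+\to\mathcal M(\mathcal K)\subset\mathcal M(I)$ be its direct sum. The
projections $e_n$ onto the first $n$ summands have finite rank, commute with
$\Pi$, and form an approximate unit for $I$.

By the UCT, $-\xi$ is the boundary map of an extension of $D$ by $I$; in even
degree we mean the index map of the suspended extension. Since $D$ is nuclear,
the Busby invariant can be taken to be $a\mapsto P\Pi'(a)P+I$, where
$\Pi':D^+\to\mathcal M(I)$ is a unital homomorphism and $P$ is a projection
commuting with its range modulo $I$ \cite[Sections 15.7, 15.8]{B1}. Kasparov's
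version of Voiculescu's theorem \cite[Theorem 6]{Ka} says that $\Pi'\oplus\Pi$
is unitarily equivalent to $\Pi$ modulo $I$. Replacing $P$ by a conjugate of
$P\oplus0$, we may therefore assume that $\Pi'=\Pi$.

Let $z\in Z$ and $y=\Pi(z)$. The boundary map sends $[z]$ to the index of
$Py+1-P$, which is the difference class $[yPy^*]-[P]$. To see this, put
$Y=y\oplus1$, $e=1\oplus0$ and
$F=\left(\begin{smallmatrix}1-P&P\\P&1-P\end{smallmatrix}\right)$. The unitary
$T=YFY^*F$ equals $(Py+1-P)\oplus(Py+1-P)^*$ modulo $I$, so the index is
$[TeT^*]-[e]$. Conjugating both projections by $FY^*$ gives
$[y^*(1-P)y]-[1-P]=[yPy^*]-[P]$. By Bott periodicity, then, $\xi[z]$ is the
class of the loop
\[
\ell_t=e^{2\pi itP}e^{-2\pi it\,yPy^*}=e^{2\pi itP}\,y\,e^{-2\pi itP}\,y^* .
\]

Now put $H=(1-e_m)P(1-e_m)$. Since $[H,y]=(1-e_m)[P,y](1-e_m)$, we can choose
$m$ so that $2\pi\|[H,y]\|<\ep/2$ for all $z\in Z$. As $P-H\in I$, the path
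\[
W'_t=e^{2\pi itP}e^{-2\pi itH}
\]
lies in $1+I$, and
\[
\|W'_tyW_t'^*y^*-\ell_t\|=\|[e^{-2\pi itH},y]\|\le2\pi\|[H,y]\|<\ep/2 .
\]
For large $n$, polar decomposition gives a unitary path $W$ in $1+e_nIe_n$ with
$W_0=1$ and $\sup_t\|W_t-W_t'\|<\ep/4$. Then $c(W,y)$ is uniformly within $\ep$
of $\ell$. Cut down by $e_n$, so that $e_nIe_n=M_N(E)$ and $\pi=e_n\Pi$. The
conclusion follows from $\ell_1=1$ and \eqref{close}.
\end{proof}

The next lemma provides one $\xi$ that accounts for all homomorphisms of small
trace, in all corners of $B$.

\begin{lem}\label{universal}
Let $D$ be a building block. There are a separable unital C*-algebra $E$ and a
homomorphism $\xi:K_*(D)\to K_*(SE)$ with the following property. If $q\in B$ is
a nonzero projection and $b:K_*(D)\to K_*(SB)$ is a homomorphism with
$|\rho\circ b|<\min_\tau\tau(q)$, then $b=\sigma_*\circ\xi$ for some unital
homomorphism $\sigma:E\to qBq$.
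\end{lem}

\begin{proof}
Let $E'=\prod_{(q,b)}qBq$ be the C*-product over all such pairs $(q,b)$. We
define $\xi$ on each generator $g$. If $g$ has finite order, call the order $n$.

Suppose that $g\in K_1(D)$. For each $(q,b)$ the function $\rho(b(g)+[q])$ lies
strictly between $0$ and $2\rho[q]$. By (A2), $b(g)=[p]-[q]$ for a projection
$p\in M_2(qBq)$. These projections form a projection $\mathbf p\in M_2(E')$, and
we put $\xi(g)=[\mathbf p]-[1]$. If $ng=0$, cancellation gives a partial
isometry from $p^{\oplus n}$ to $q^{\oplus n}$ in each coordinate, so
$n\xi(g)=0$.

Suppose that $g\in K_0(D)$. For each $(q,b)$ write $b(g)=[v]$ with
$v\in U(qBq)$. These unitaries form a unitary $\mathbf v\in E'$, and we put
$\xi(g)=[\mathbf v]$. If $ng=0$, then $v^n=e^{ih}e^{ih'}$ with
$\|h\|,\|h'\|\le\pi$ in each coordinate, by \ref{A}. So $\mathbf v^n$ is a
product of two exponentials in $E'$, and $n\xi(g)=0$.

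Only finitely many projections, partial isometries, unitaries and self-adjoint
elements over $E'$ have been used. Let $E$ be the unital C*-subalgebra generated
by their entries. Then $\xi$ is a well defined homomorphism into $K_*(SE)$, and
we take for $\sigma$ the coordinate map at $(q,b)$.
\end{proof}

\begin{lem}\label{corner}
Let $D$ be a building block, $\phi:D\to A\subset B$ a monomorphism and
$\pi:D^+\to M_N$ a unital representation. Let $Z$ be a finite set of test
unitaries over $D$, and let $\eta>0$. There are a nonzero projection $q\in B$
and a row $V\in M_{1,N}(B)$ such that
\[
V^*V=1_N\otimes q\quad\text{and}\quad\|\phi(z)V-V\pi(z)\|<\eta\qquad(z\in Z).
\]
\end{lem}

\begin{proof}
The algebra $D^+\cong D\oplus\mathbb C$ is a building block, and $\phi:D^+\to B$
is unital and injective. After a change of basis, $\pi$ is a direct sum of
evaluations at finitely many points $x$ of the spectrum, with multiplicities
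$m_x\le N$. Choose disjoint open neighbourhoods $O_x$ over which $D^+$ is
trivial, and let $e_{kl}$ be matrix units for the trivializations. Choose
$f_x\in C_c(O_x)$ with $0\le f_x\le 1$ and $f_x=1$ on an open neighbourhood
$O_x'$ of $x$.

The hereditary subalgebra of $B$ generated by $\phi(C_0(O_x')e_{11})$ is
nonzero, so it contains a nonzero projection $p_x$. By (A2) and (A3) there is a
nonzero projection $q\in B$ with $N\tau(q)<\tau(p_x)$ for all $x$ and $\tau$.
Hence there are $v_{x,1},\dots,v_{x,m_x}\in p_xB$ with
$v_{x,i}^*v_{x,j}=\delta_{ij}q$. Let $V$ be the row with the $N$ entries
\[
V_{x,i,l}=\phi(f_xe_{l1})\,v_{x,i}.
\]
Since the $O_x$ are disjoint and $\phi(f_xe_{11})p_x=p_x$, we have
$V^*V=1_N\otimes q$. For $a\in D^+$, the entries of $\phi(a)V-V\pi(a)$ are
$\phi\bigl(f_x(a-a(x))e_{l1}\bigr)v_{x,i}$. The matrix entries of the $z\in Z$,
at all values of the suspension variable, form a compact subset of $D^+$. So the
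estimate holds if the $O_x$ are small enough.
\end{proof}

\begin{prop}\label{exist}
Let $D$ be a building block, $\phi:D\to A\subset B$ a monomorphism, $Z$ a finite
set of test unitaries over $D$, and $0<\ep<1/2$. There is $\delta>0$ such that,
for every homomorphism $b:K_*(D)\to K_*(SB)$ with $|\rho\circ b|<\delta$, there
is a unitary path $U$ in $B$ with $U_0=1$ and
\[
\|[U_1,\phi(z)]\|<\ep,\qquad\beta(U,\phi(z))=b[z]\qquad(z\in Z).
\]
\end{prop}

\begin{proof}
Take $E,\xi$ from Lemma~\ref{universal}, then $\pi,W$ from Lemma~\ref{model} for
$\ep/2$, and then $q,V$ from Lemma~\ref{corner} for $\eta=\ep/8$. Put
$\delta=\min_\tau\tau(q)$.

Given $b$, choose $\sigma:E\to qBq$ with $\sigma_*\circ\xi=b$. The homomorphism
$j:M_N(E)\to B$, $j(x)=V\sigma(x)V^*$, induces $\sigma_*$ on $K$-theory. Since
$\pi(z)$ has scalar entries,
\[
\|\phi(z)j(x)\phi(z)^*-j(\pi(z)x\pi(z)^*)\|\le2\eta\|x\| .
\]
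Put $U_t=1+j(W_t-1)$. Taking $x=W_t^*-1$, we find that $c(U,\phi(z))$ is
uniformly within $4\eta=\ep/2$ of $1+j(c(W,\pi(z))-1)$. Therefore
$\|[U_1,\phi(z)]\|<\ep$, and \eqref{close} gives
$\beta(U,\phi(z))=j_*\beta(W,\pi(z))=b[z]$.
\end{proof}

We now prescribe the sequence \eqref{seq} and the rotation map together. In odd
degree such a pair is an orderextension in the sense of \cite{KK}. The only
properties of the simple algebra $A$ used in this construction are (A1)--(A3).

\begin{thm}\label{realize}
Let $C$ be a unital AH-algebra and $\phi:C\to A$ a unital monomorphism. Let
\[
0\longrightarrow K_*(SA)\longrightarrow G\longrightarrow K_*(C)\longrightarrow0
\]
be a pure extension of graded groups, and let $r:G_1\to\Aff(T(A))$ be a
homomorphism extending $\rho$. There are a unital monomorphism $\psi:C\to A$,
approximately unitarily equivalent to $\phi$, and an isomorphism of extensions
$\Phi:G\to K_*(M_{\phi,\psi})$ such that $R_{\phi,\psi}\circ\Phi=r$ on $G_1$.
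\end{thm}

\begin{proof}
Write $C=\overline{\bigcup_{n\ge1} D_n}$ as in \ref{AH}, and let
$i_n:K_*(D_n)\to K_*(D_{n+1})$ be induced by inclusion. Choose increasing finite
sets $Z_n$ of test unitaries over $D_n$. We require that their union $Z$
represent every homogeneous class in $K_*(C)$, and that the entries of the
$z-1$, for odd $z\in Z$, span a dense subspace of $C$. Let $\delta_n$ be given
by Proposition~\ref{exist} for $\phi|_{D_n}$, $Z_n$ and $\ep=2^{-n-1}$.

\smallskip\noindent\emph{Step 1: the map $\psi$.}
By purity, $K_*(D_n)\to K_*(C)$ lifts to a homomorphism $t_n:K_*(D_n)\to G$. Its
value on a generator of $K_1(D_n)$ of infinite order can be changed by any
element of $K_1(SA)$, and $rt_n$ vanishes on torsion. So, by (A3), we can make
$rt_n$ as small as we wish on any finite subset of $K_1(D_n)$. We arrange that,
for all $n$,
\[
|rt_n|<\delta_n/2,\qquad|rt_{n+1}i_n|<\delta_n/2,\qquad
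\|rt_n[z]\|<1/n\quad(z\in Z_n\text{ odd}).
\]
Then $b_n=t_{n+1}i_n-t_n$ takes values in $K_*(SA)=K_*(SB)$, and
$|\rho\circ b_n|<\delta_n$. Let $U^{(n)}$ be the path given by
Proposition~\ref{exist} for $b_n$.

Choose a unitary path $(w_t)_{t\in[0,1]}$ in $B$ with $w_0=1$, and continue it
by $w_{n+t}=w_nU^{(n)}_t$ for $n\ge1$ and $t\in[0,1]$. Put
$\phi_n=\Ad\,w_n\circ\phi$. For $z\in Z_n$,
\[
\|\phi_{n+1}(z)-\phi_n(z)\|=\|[U_1^{(n)},\phi(z)]\|<2^{-n-1}.
\]
Thus $\phi_n$ converges pointwise to a monomorphism $\psi:C\to B$, and
$\|\psi(z)-\phi_n(z)\|<2^{-n}$ for $z\in Z_n$. The projection $\psi(1_C)$ is
close to $w_n1_Aw_n^*$ for large $n$, so it is conjugate to $1_A$ by an element
of $U_0(B)$. The paths $U^{(n)}$ do not depend on $w_1$, and we choose $w_1$ so
that $\psi(1_C)=1_A$. Then $\psi$ maps unitally into $A$. The elements
$1_Aw_n1_A$ are asymptotically unitary in $A$, so $\psi$ is approximately
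unitarily equivalent to $\phi$. In particular $\psi_*=\phi_*$ and
$\psi_T=\phi_T$.

\smallskip\noindent\emph{Step 2: lifts to the mapping torus.}
Let $M$ be the mapping torus of $\phi$ and $\psi$ as maps into $B$. By the five
lemma, $M_{\phi,\psi}\subset M$ induces an isomorphism of the sequences
\eqref{seq}. It preserves the rotation map $R$, so we may work in $M$.

Let $z$ be a test unitary over $C$ with $\|\psi(z)-\phi_n(z)\|<1/2$. Follow the
path $w_t\phi(z)w_t^*$, $0\le t\le n$, by the line segment from $\phi_n(z)$ to
$\psi(z)$. After reparametrization, this is an invertible element over $M^+$.
Its class $s_n(z)\in K_*(M)$ lifts $[z]$ and has the following properties.
\begin{itemize}
\item[(a)] $s_n(z\oplus z')=s_n(z)+s_n(z')$. If $[z]=[z']$ in $K_*(C)$, then
$s_n(z)=s_n(z')$ for all large $n$.
\item[(b)] $s_{n+1}(z)-s_n(z)=b_n[z]$ for $z\in Z_n$.
\item[(c)] $R(s_n(z))\to0$ for odd $z$.
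\end{itemize}
Property (a) holds because $\phi_n\to\psi$ uniformly along a homotopy of test
unitaries.

For (b), the triangle with vertices $\phi_n(z)$, $\phi_{n+1}(z)$, $\psi(z)$
consists of invertible elements. So the last segment in the path defining
$s_{n+1}(z)$ can be rerouted through $\phi_n(z)$. The resulting path is that of
$s_n(z)$ with a loop inserted at $\phi_n(z)$. This loop is
$w_n\ell_tw_n^*\,\phi_n(z)$, where $\ell$ is the loop defining
$\beta(U^{(n)},\phi(z))$. Inserting it amounts, up to homotopy, to multiplying
by $w_n\ell w_n^*$, whose class is $b_n[z]\in K_*(SB)$.

For (c), we may deform $(w_t)_{t\le n}$, with fixed endpoints, to a piecewise
smooth path. Along $w_t\phi(z)w_t^*$ the integrand defining $R$ is then
$\tau(w_t'w_t^*)-\tau(w_t'w_t^*)=0$. The contribution of the segment is bounded
by a constant multiple of $\|\psi(z)-\phi_n(z)\|$.

\smallskip\noindent\emph{Step 3: the isomorphism.}
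Given a homogeneous $x\in G$, choose $z\in Z$ representing its image in
$K_*(C)$. For $n$ with $z\in Z_n$, put
\[
\Phi(x)=(x-t_n[z])+s_n(z),
\]
where the first summand lies in $K_*(SA)\subset K_*(M)$. By (b) this does not
depend on $n$. Any relation between classes in $K_*(C)$ holds in $K_*(D_n)$ for
large $n$. Together with (a), this shows that $\Phi(x)$ does not depend on $z$
and that $\Phi$ is additive. Since $\Phi$ induces the identity on $K_*(SA)$ and
on $K_*(C)$, it is an isomorphism of extensions. Finally, for odd $x$,
\[
R(\Phi(x))=r(x)-rt_n[z]+R(s_n(z)),
\]
and the last two terms tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Take $\phi$ from Theorem~\ref{KL}. Then $\kappa-[\phi]$ is the class of a pure
extension $G$. As $\Aff(T(A))$ is divisible, $\rho$ extends to $G_1$.
Theorem~\ref{realize} gives $\psi$ with $\psi_T=\lambda$, and
$[\psi]-[\phi]=\kappa-[\phi]$ by \ref{torus}. So $\psi$ is the required map.
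\end{proof}

\section{Rotation maps}\label{rot}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Apply Theorem~\ref{realize} to the split extension $G=K_*(SA)\oplus K_*(C)$,
with $r(x,y)=\rho(x)+\gamma(y)$. Then \eqref{seq} splits, so $[\psi]=[\phi]$.
Take $\theta(y)=\Phi(0,y)$.
\end{proof}

\begin{defn}
Suppose that $[\phi]=[\psi]$ in $KK(C,A)$ and $\phi_T=\psi_T$. Then \eqref{seq}
splits, and two splittings $\theta$ in odd degree differ by a homomorphism
$K_1(C)\to K_0(A)$. Hence
\[
\Rb_{\phi,\psi}=R_{\phi,\psi}\circ\theta+\mathcal R_0
\in\Hom(K_1(C),\Aff(T(A)))/\mathcal R_0
\]
is independent of $\theta$.
\end{defn}

The next lemma is the formal part of the argument in \cite[Section 4]{LN}.

\begin{lem}\label{cocycle}
Let $\phi,\psi,\chi:C\to A$ be unital monomorphisms inducing the same element of
$KKT(C,A)^{++}$. Then $\Rb_{\phi,\chi}=\Rb_{\phi,\psi}+\Rb_{\psi,\chi}$. If $A$
is separable, then $\phi\sim\psi$ if and only if $\Rb_{\phi,\psi}=0$.
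\end{lem}

\begin{proof}
The algebra $L=\{(f,g)\in M_{\phi,\psi}\oplus M_{\psi,\chi}:f(1)=g(0)\}$ is an
extension of $C$ by $SA\oplus SA$ with zero boundary maps. By the five lemma,
$K_1(L)$ is the fibre product of $K_1(M_{\phi,\psi})$ and $K_1(M_{\psi,\chi})$
over $K_1(C)$. So splittings for these two groups give one for $K_1(L)$.
Concatenation $L\to M_{\phi,\chi}$ carries it to a splitting for
$K_1(M_{\phi,\chi})$, and adds the integrals. This proves the formula.

If $\phi\sim\psi$, then $\Rb_{\phi,\psi}=0$ by Theorem~\ref{uniq}. Conversely,
suppose that $\Rb_{\phi,\psi}=0$. Since $[\phi]=[\psi]$, exactness of
$KK(C,-)$ gives $\Theta\in KK(C,M_{\phi,\psi})$ with
$[\ev]\circ\Theta=[\id_C]$. On $K_1(C)$ we have
$R_{\phi,\psi}\circ\Theta_*=\rho\circ d$ for some $d:K_1(C)\to K_1(SA)$. By the
UCT, $d$ is induced by an element of $KK(C,SA)$. Subtract its image from
$\Theta$ and apply Theorem~\ref{uniq}.
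\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
By (1), fix $\phi$ inducing $(\kappa,\lambda)$. On the unital monomorphisms
inducing this pair, consider the map $\psi\mapsto\Rb_{\phi,\psi}$. It is
surjective by (2). By Lemma~\ref{cocycle}, $\psi$ and $\chi$ have the same image
exactly when $\Rb_{\psi,\chi}=0$, that is, when $\psi\sim\chi$.
\end{proof}

\begin{cor}\label{simple}
Let $C$ be a unital separable amenable simple C*-algebra with tracial rank zero
which satisfies the UCT. Every $\kappa\in KK(C,A)^{++}$ with
$\kappa[1_C]\le[1_A]$ is induced by a monomorphism. If $\kappa[1_C]=[1_A]$ and
$A$ is separable, the asymptotic unitary equivalence classes of these
monomorphisms correspond bijectively to
$\Hom(K_1(C),\Aff(T(A)))/\mathcal R_0$.
\end{cor}

\begin{proof}
Passing to a corner of $A$, assume that $\kappa[1_C]=[1_A]$. By \cite{L3}, $C$
is an AH-algebra of real rank zero. Its tracial states are faithful, and
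restriction is an affine homeomorphism from $T(C)$ onto the state space of
$K_0(C)$. So exactly one $\lambda$ is compatible with $\kappa$, and
Theorem~\ref{main} applies.
\end{proof}

\section{Classification of simple C*-algebras}\label{cla}

This section is not needed for Theorem~\ref{main}. It shows how the applications
in \cite{LN} follow. The first result, with $C=A$, allows one to realize
positive invertible $KK$-classes and rotation maps by automorphisms.

\begin{prop}\label{iso}
Let $A$ and $C$ be infinite dimensional unital separable amenable simple
C*-algebras with tracial rank zero which satisfy the UCT. A unital monomorphism
$\phi:C\to A$ which induces an isomorphism of ordered $K$-theory is
asymptotically unitarily equivalent to an isomorphism.
\end{prop}

\begin{proof}
By the UCT, $[\phi]$ is invertible, and Corollary~\ref{simple} gives a unital
$\psi_0:A\to C$ inducing its inverse. Since $\phi$ identifies the $K_0$-groups
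and the trace spaces, Theorem~\ref{main}(2) gives $\psi$ with $[\psi]=[\psi_0]$
and $\Rb_{\phi\psi_0,\phi\psi}=-\Rb_{\id,\phi\psi_0}$. By Lemma~\ref{cocycle},
$\phi\psi\sim\id_A$. In the same way $\psi\phi'\sim\id_C$ for some $\phi'$. Then
$\phi\sim\phi\psi\phi'\sim\phi'$, so $\psi\phi\sim\id_C$.

We finish with Elliott's intertwining argument (compare
\cite[Proposition 2.3.5]{R}). Let $\Ad\,v_t\circ\phi\psi\to\id_A$, and let
finite sets $\mathcal F\subset C$ and $\mathcal G\subset A$ be given. As
$\psi\phi\sim\id_C$, there is a unitary $u\in C$ such that $\mathcal F$ is as
close as we wish to $u\psi(A)u^*$. For large $s$, the path
\[
y_t=\phi(u)v_s^*v_t\phi(u)^*\qquad(t\ge s)
\]
starts at $1$ and almost commutes with $\phi(\mathcal F)$, uniformly in $t$. For
$a\in\mathcal G$, the elements $y_t^*ay_t$ converge to
$\phi\bigl(u\psi(a')u^*\bigr)\in\phi(C)$, where
$a'=v_s\phi(u)^*a\phi(u)v_s^*$.

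Take dense sequences $(c_i)$ in $C$ and $(a_i)$ in $A$. By the last paragraph we
can choose inductively unitary paths $(y^{(n)}_t)_{t\in[0,1]}$ starting at $1$,
and elements $c_{i,n}\in C$ for $i\le n$, as follows. The path $y^{(n)}$
commutes within $2^{-n}$ with $\phi(c_i)$ for $i\le n$ and with $\phi(c_{i,m})$
for $i\le m<n$. Also $\|x_n^*a_ix_n-\phi(c_{i,n})\|<1/n$, where
$x_n=y_1^{(1)}\cdots y_1^{(n)}$. Then $\Ad(x_{n-1}y^{(n)}_t)\circ\phi$ converges
to a monomorphism $\alpha\sim\phi$ with
$\|\alpha(c_{i,n})-a_i\|\le1/n+2^{-n}$. So $\alpha$ is onto.
\end{proof}

Let $Q$ be the UHF-algebra with $K_0(Q)=\mathbb Q$. Fix relatively prime
supernatural numbers $\fp,\fq$ of infinite type with $M_\fp\otimes M_\fq=Q$, and
write $A_\fp=A\otimes M_\fp$. For maps $\phi:A_\fp\to B_\fp$ and
$\chi:A_\fq\to B_\fq$, let $\hat\phi,\hat\chi:A\otimes Q\to B\otimes Q$ be their
tensor products with identity maps. We use the following theorem of Winter
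\cite[Section 4]{W}. \emph{Let $A,B$ be unital and separable. If $\phi,\chi$ are
isomorphisms and $\hat\phi\sim\hat\chi$ by a path starting at $1$, then
$A\otimes\mathcal Z\cong B\otimes\mathcal Z$.} The deduction below follows
\cite{L6} and \cite[Section 5]{LN}.

\begin{thm}
Let $A$ and $B$ be unital separable amenable simple C*-algebras which satisfy
the UCT, and suppose that $A_\fp,A_\fq,B_\fp,B_\fq$ have tracial rank zero. If
$(K_0,K_0^+,[1],K_1)$ is the same for $A$ and $B$ up to isomorphism, then
$A\otimes\mathcal Z\cong B\otimes\mathcal Z$.
\end{thm}

\begin{proof}
By the UCT and Corollary~\ref{simple}, the given isomorphism, tensored with
identities, is induced by unital monomorphisms $\phi:A_\fp\to B_\fp$ and
$\chi:A_\fq\to B_\fq$. The maps $\hat\phi$ and $\hat\chi$ agree on $K$-theory.
They agree in $KK$ because $K_*(B\otimes Q)$ is divisible, and on traces because
$A\otimes Q$ has real rank zero. Let $\gamma$ represent
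$\Rb_{\hat\phi,\hat\chi}$.

Identify $T(B_\fp)$ with $T(B\otimes Q)$, and apply Theorem~\ref{main}(2) to
$\phi$ and the pullback of $\gamma$ to $K_1(A_\fp)$, obtaining $\psi$. We have
$M_{\hat\phi,\hat\psi}=M_{\phi,\psi}\otimes M_\fq$, and $K_1(A_\fp)$ spans
$K_1(A\otimes Q)$ rationally. So $\gamma$ also represents
$\Rb_{\hat\phi,\hat\psi}$. By Lemma~\ref{cocycle}, $\hat\psi\sim\hat\chi$, and
by Proposition~\ref{iso} we may take $\psi$ and $\chi$ to be isomorphisms.

Let $\Ad\,u_t\circ\hat\psi\to\hat\chi$. Since
$\mathbb Q=K_0(M_\fp)+K_0(M_\fq)$, there are unitaries $x\in B_\fp$ and
$y\in B_\fq$ with $[u_0]=[x]+[y]$ in $K_1(B\otimes Q)$. Replace $\psi$, $\chi$
and $u_t$ by $\Ad\,x\circ\psi$, $\Ad\,y^*\circ\chi$ and $y^*u_tx^*$. Now
$u_0\in U_0(B\otimes Q)$, so the path can be made to start at $1$, and Winter's
theorem applies.
\end{proof}

\end{document}
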